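\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\Rn}{\mathbb R^n}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HT}{\mathcal H}
\newcommand{\Hps}{\mathcal H^{s,p}_{FIO}}
\newcommand{\Sw}{\mathcal S}
\newcommand{\Rm}{\mathcal R}
\newcommand{\A}{\mathcal A}
\newcommand{\Bx}{\mathcal B}
\newcommand{\w}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\ph}{\varphi}
\newcommand{\veps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}
\newcommand{\JD}{\langle D\rangle}
\newcommand{\wh}{\widehat}
\newcommand{\nn}{\mathbf n}
\newcommand{\vv}{\mathbf v}
\newcommand{\ww}{\mathbf w}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Real}{Re}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
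\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title[The exact range of well-posedness for rough waves]{The exact range of $\HT^{s,p}_{FIO}$ well-posedness for wave equations with rough coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all $r\geq1$, $s\in\R$ and $0<p\leq\infty$, $p\neq2$, for which every wave equation with time-independent $C^r$ coefficients is well posed on the Hardy space $\Hps(\Rn)$ for Fourier integral operators. All endpoint cases are decided. For $p=1$ and $p=\infty$ the condition on $r$ is $r\geq2$ if $n\leq4$, $r>2$ if $n=5$, and $r\geq\frac{n+3}4$ if $n\geq6$. Liu, Rozendaal and Song required $r>\frac{n+1}2$. For $p<1$ an additional $\frac1p-1$ derivatives enter the threshold.
\end{abstract}

\maketitle

\section{Introduction}

In this article we find out exactly how rough the coefficients of a wave equation may be if its solution operators are to preserve the Hardy spaces for Fourier integral operators.

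\subsection{Setting}

Fix $n\geq2$. For $r=l+t$ with $l\in\Z_+$ and $0<t\leq1$, let $C^r_-$ be the space of functions on $\Rn$ whose derivatives up to order $l$ are bounded and $t$-H\"older continuous. Thus $C^2_-$ is $C^{1,1}$. We study the equation $\partial_t^2u+Lu=0$, where
\begin{equation}\label{eq:L}
L=\sum_{i,j=1}^nD_ia_{ij}D_j+\sum_{j=1}^n(a_jD_j+D_j\tilde a_j)+a_0,\qquad D_j=-i\partial_j.
\end{equation}
All coefficients lie in $C^r_-$ for some $r\geq1$, and $(a_{ij})$ is real and uniformly elliptic. This class of operators is closed under adjoints.

Let $S(t)(u(0),\partial_tu(0)):=(u(t),\partial_tu(t))$ be the solution group on the energy space. Put $X^{s,p}:=\Hps\times\HT^{s-1,p}_{FIO}$; these spaces are recalled in Section \ref{sec:prelim}. We call $L$ \emph{well posed on $\Hps$} if, for each $t_0>0$,
\begin{equation}\label{eq:wp}
\sup_{|t|\leq t_0}\|S(t)U\|_{X^{s,p}}\lesssim\|U\|_{X^{s,p}}\qquad(U\in\Sw\times\Sw).
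\end{equation}
Existence and uniqueness for the inhomogeneous problem are deduced from \eqref{eq:wp} in Corollary \ref{cor:cauchy}.

\subsection{Previous work}

Write $s(p):=\frac{n-1}2|\frac1p-\frac12|$. Waves lose $2s(p)$ derivatives on $L^p$. This was shown by Peral \cite{Pe} and Miyachi \cite{Mi} for the Laplacian, and by Seeger, Sogge and Stein \cite{SSS} for smooth coefficients. The spaces $\Hps$ were introduced by Smith \cite{Sm1} for $p=1$, by Hassell, Portal and Rozendaal \cite{HPR} for $p>1$, and by Liu, Rozendaal and Song \cite{LRS2} for $p<1$. Smooth waves lose nothing on them, and the $L^p$ estimates are recovered from the embeddings
\begin{equation}\label{eq:sob}
\HT^{s+s(p),p}\subseteq\Hps\subseteq\HT^{s-s(p),p}.
\end{equation}
Here $\HT^{s,p}$ is the Sobolev space over $L^p$ for $1<p<\infty$, over the local Hardy space for $p\leq1$, and over $\mathrm{bmo}$ for $p=\infty$.

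For rough coefficients, well-posedness is known if
\begin{equation}\label{eq:old}
r\geq2,\qquad r>2s(p)+1,\qquad -r+s(p)+1<s<r-s(p),
\end{equation}
with the endpoints for $s$ allowed if $r\in\N$. This is due to Hassell and Rozendaal \cite{HR} for $1<p<\infty$, and to Liu, Rozendaal and Song \cite[Theorem 1.1]{LRS1} for $1\leq p\leq\infty$. The same condition on $r$ appears in the recent local smoothing estimates of Rozendaal and Schippa \cite{RS}. The case $p<1$ is left aside in \cite{LRS1}, partly because of the difficulty of integrating in quasi-Banach spaces. For Strichartz estimates, $C^{1,1}$ is known to be the critical regularity \cite{Sm2,ST}.

\subsection{Main result}

Set
\[
\beta:=\max(0,\tfrac1p-1),\qquad\sigma:=s(p)+\beta .
\]
The condition on the coefficients is
\begin{equation}\label{eq:A}
r\geq\max(2,1+\sigma)\quad\text{and}\quad(r,\sigma)\neq(2,1).
\end{equation}
For $0<p<2$ put
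\[
s_1:=s(p)+\tfrac{n+1}2\beta-r,\qquad s_2:=3s(p)+\beta-2r,\qquad s_-:=\max(s_1,s_2).
\]
Let $J(r,p)$ be the interval from $s_-$ to $r+1$, with the following endpoints included:
\begin{itemize}
\item $r+1$, if and only if $r\in\N$;
\item for $p\leq1$: $s_-$, if and only if $s_1\neq s_2$;
\item for $1<p<2$: $s_-$, if and only if $s_2>s_1$ or $r\in\N$.
\end{itemize}
For $2<p\leq\infty$ put $J(r,p):=\{1-s\mid s\in J(r,p')\}$.

\begin{theorem}\label{thm:main}
Let $r\geq1$, $s\in\R$ and $0<p\leq\infty$ with $p\neq2$. The following are equivalent:
\begin{enumerate}
\item Every $L$ as in \eqref{eq:L} with coefficients in $C^r_-$ is well posed on $\Hps$.
\item Every $L=-\dv(c\nabla)$ with $c\in C^r_-$ and $\frac12\leq c\leq\frac32$ is well posed on $\Hps$.
\item Condition \eqref{eq:A} holds and $s\in J(r,p)$.
\end{enumerate}
\end{theorem}

For $p\geq1$, the term $2s(p)$ in \eqref{eq:old} is thus replaced by $s(p)$, and the critical value $r=1+s(p)$ is allowed whenever it exceeds $2$. The interval for $s$ grows at both ends. For $C^{1,1}$ coefficients and $p\geq1$, well-posedness holds for some $s$ exactly when $s(p)<1$.

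By \eqref{eq:sob}, condition (3) implies that
\[
S(t):\HT^{s+s(p),p}\times\HT^{s+s(p)-1,p}\to\HT^{s-s(p),p}\times\HT^{s-s(p)-1,p}
\]
is bounded, also for $p<1$. We do not claim that (3) is necessary for this weaker estimate. The exponent $p=2$ is excluded because the energy method applies there below $C^{1,1}$.

\subsection{Scattering of wave packets}

We outline the argument. Following Smith \cite{Sm2}, the papers \cite{HR,LRS1} smooth the coefficients at frequency $\la^{1/2}$ when acting on waves of frequency $\la$. They bound the remainder at each fixed time, using estimates for rough pseudodifferential operators such as those in \cite{Ro}. We estimate the remainder only after integrating in time.

The part of the coefficients at frequency $\theta\la$ scatters a wave packet through an angle of at most $\theta$. Write $M=\theta\la^{1/2}$. The scattered wave occupies about $M^{n+1}$ packets. It crosses the incoming packet transversally, so that the energy flux through a null hypersurface gains a factor $M^{-1}$ in $L^2$. For $p\leq1$ the total cost is
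\[
\la(\theta\la)^{-r}M^{-1}M^{(n+1)(\frac1p-\frac12)}=\la(\theta\la)^{-r}M^{2\sigma},
\]
and summing over $\theta$ leads to \eqref{eq:A}. We run the iteration in a tent space with values in $L^2_t$, which avoids integration in quasi-Banach spaces. Resonant periodic coefficients show that the cost is attained.

Several ingredients are borrowed. The calculus in Section \ref{sec:calc} is that of Bony \cite{Bo}. Lemma \ref{lem:transport} is a version of a computation in \cite{Sm2,GT,HR}. Flux through light cones was used to control transversal waves by Tao \cite{Ta}. Lemma \ref{lem:paley} is a weak form of Kislyakov's theorem on the Fourier coefficients of $C^l$ functions (see \cite{Ki}).

\subsection{Organization of this article}

Section \ref{sec:prelim} contains background on tent spaces and wave packets. Section \ref{sec:pseudo} contains the estimates at a fixed time. We prove that (3) implies (1) in Section \ref{sec:wave}, and that (2) implies (3) in Section \ref{sec:nec}. That (1) implies (2) is trivial.

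\subsection{Notation and terminology}

Unless stated otherwise, $0<p<2$. We write $\delta:=\frac1p-\frac12$, so that $s(p)=\frac{n-1}2\delta$, and we abbreviate $\HT^s:=\Hps$ and $X^s:=X^{s,p}$. The letters $\veps$ and $N$ denote small and large constants, and $\hat\xi:=\xi/|\xi|$.

An operator has \emph{size $A$ at scale $k$} if its kernel is bounded by $C_NA2^{kn}(1+2^k|x-y|)^{-N}$ for all $N$. Under composition, sizes multiply and the smaller of the two scales is retained. An operator has \emph{spread $\mu$} if it enlarges Fourier supports by at most $C\mu$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Tent spaces}

Let $\Omega:=\Rn\times S^{n-1}$, with points $z=(x,\w)$ and with normalized measure on the sphere. It carries a metric $d$ such that (see \cite{HPR})
\[
d((x,\w),(y,\nu))^2\eqsim|\w\cdot(x-y)|+|x-y|^2+|\w-\nu|^2,\qquad|B(z,\rho)|\eqsim\min(\rho^{2n},\rho^n).
\]
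For a Hilbert space $\mathcal K$ and a sequence $G=(G_k)_{k\geq0}$ of $\mathcal K$-valued functions on $\Omega$, set
\[
\|G\|_{T^p(\mathcal K)}:=\Big\|\Big(\sum_k\frac1{|B(z,2^{-k/2})|}\int_{B(z,2^{-k/2})}\|G_k\|_{\mathcal K}^2\Big)^{1/2}\Big\|_{L^p(\Omega,dz)}.
\]
We write $\|G\|_2$ for the $\ell^2(L^2)$ norm, which is equivalent to the $T^2$ norm.

An \emph{atom} for the ball $B=B(z_0,\rho)$ is a $G$ supported in $B$, with $G_k=0$ for $2^{-k/2}>\rho$ and $\|G\|_2\leq|B|^{-\delta}$. We use three standard facts \cite{CMS,Ru,Am}.
\begin{itemize}
\item For $p\leq1$, each $G\in T^p$ is a sum of multiples of disjointly supported atoms, and the coefficients have $\ell^p$ quasi-norm $\lesssim\|G\|_{T^p}$.
\item The spaces $T^p$ with $1<p<2$ are the complex interpolation spaces between $T^1$ and $T^2$.
\item Multiplying the radii $2^{-k/2}$ by a constant yields an equivalent quasi-norm.
\end{itemize}
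The Hilbert-valued versions follow by applying the scalar ones to $\|G_k\|_{\mathcal K}$. By the inequalities of Minkowski and H\"older,
\begin{equation}\label{eq:levels}
\Big(\sum_k\|G_k\|_{L^p(\Omega)}^2\Big)^{1/2}\lesssim\|G\|_{T^p}\leq\Big(\sum_k\|G_k\|_{T^p}^p\Big)^{1/p}.
\end{equation}

Suppose that $G_k=0$ for $2^{-k/2}>\rho$. If $G$ is supported in a set whose $\rho$-neighborhood has measure $V$, then H\"older's inequality gives
\begin{equation}\label{eq:holder}
\|G\|_{T^p}\lesssim V^\delta\|G\|_2 .
\end{equation}
For $z_0=(x_0,\w_0)$ and $\theta\geq\rho$, define the weight
\[
w_\theta(y):=1+\frac{|\w_0\cdot(y-x_0)|}{\theta\rho}+\frac{|y-x_0|}\rho .
\]
Apply \eqref{eq:holder} on the dyadic level sets of a weight. With $B=B(z_0,\rho)$ and $N$ large, this gives
\begin{align}
\|G\|_{T^p}&\lesssim|B|^\delta\|(1+d(\cdot,z_0)/\rho)^NG\|_2,\label{eq:mol}\\
\|G\|_{T^p}&\lesssim\big((\theta/\rho)^n|B|\big)^\delta\|w_\theta(x)^NG\|_2\quad\text{if }|\w-\w_0|\lesssim\theta\text{ on }\operatorname{supp}G.\label{eq:region}
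\end{align}

\subsection{Wave packets}

A \emph{family of $k$-packets} is a measurable family $(\phi_z)_{z\in\Omega}$ with two properties. The support of $\wh{\phi_z}$ lies within distance $C2^{k/2}$ of the segment $[2^{k-1},2^{k+1}]\w$, and for all $N$
\[
|\phi_z(y)|\leq C_N2^{k(3n+1)/4}\big(1+2^k|\w\cdot(y-x)|+2^k|y-x|^2\big)^{-N}.
\]
Operators of size $1$ at scale $k$ with spread $2^{k/2}$ map such families to such families. Given a family for each $k$, put $W^\phi f:=(\lb f,\phi_{k,z}\rb)_{k,z}$.

We call a matrix of integral operators on $\Omega$ \emph{almost diagonal} if its $(k,l)$ entry vanishes for $|k-l|>C$ and has kernel $O(2^{kn}(1+2^kd(z,z')^2)^{-N})$ for all $N$.

\begin{lemma}\label{lem:packets}
\begin{enumerate}
\item For any two choices of packets, $W^\phi(W^{\phi'})^*$ is almost diagonal. Almost diagonal operators are bounded on $T^p(\mathcal K)$ for $0<p\leq2$.
\item Restrict $W^\phi$ to $2^{-k/2}\leq\rho$ and $|\w-\w_0|\lesssim\theta$. Then, for each $N\in\Z$,
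\[
\|w_\theta(x)^NW^\phi f\|_2\lesssim\|w_\theta^Nf\|_2,\qquad\|w_\theta^N(W^\phi)^*G\|_2\lesssim\|w_\theta(x)^NG\|_2 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Two packets are orthogonal unless $|k-l|\lesssim1$ and $|\w-\w'|\lesssim2^{-k/2}$. In the remaining case, integrate the pointwise bounds. Schur's test shows that almost diagonal operators are bounded on $T^2$. Applied with the weight in \eqref{eq:mol}, it shows that they are uniformly bounded on atoms. Interpolation gives the other $p$.

(2) The case $N=0$ follows from (1). Let $\ell(y)$ be $\w_0\cdot(y-x_0)/(\theta\rho)$ or a component of $(y-x_0)/\rho$. Then $(\ell(y)-\ell(x))\phi_{k,z}(y)$ is again a family of packets, because $2^{-k}+\theta2^{-k/2}\lesssim\theta\rho$. Expand $\ell(x)^N$, respectively $\ell(y)^N$, by the binomial formula. This reduces $N>0$ to $N=0$, and $N<0$ follows by duality.
\end{proof}

\subsection{Hardy spaces for Fourier integral operators}

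Choose smooth, non-negative, radial $\Psi_0,\Psi,\chi$ with compact support as follows. We require that $\Psi>0$ exactly for $\frac12<|\xi|<2$, that $\Psi_0^2+\sum_{k\geq1}\Psi(2^{-k}\cdot)^2=1$, and that $\chi=1$ on $B(0,\frac12)$. Set $\psi_{0,\w}:=\Psi_0$, and for $k\geq1$
\[
\psi_{k,\w}(\xi):=c_k\Psi(2^{-k}\xi)\chi(2^{k/2}(\hat\xi-\w)).
\]
Here $c_k\eqsim2^{k(n-1)/4}$ is such that $\int\psi_{k,\w}^2\,d\w=\Psi(2^{-k}\cdot)^2$.

The standard packets are given by $\wh{\ph_{k,z}}=e^{-ix\cdot\xi}\psi_{k,\w}$. Put
\[
W_kf(z):=\lb f,\ph_{k,z}\rb=\psi_{k,\w}(D)f(x),\qquad V_k:=W_k^*.
\]
The operators $P_k:=V_kW_k$ form a Littlewood--Paley decomposition. We write $\tilde P_k$ for a wider cutoff to $|\xi|\eqsim2^k$, and $P_{\leq j}$ for a smooth cutoff to $|\xi|\leq2^{j+1}$ that equals $1$ for $|\xi|\leq2^j$.

For $p\leq2$ one has
\[
\|f\|_{\Hps}\eqsim\|(2^{ks}W_kf)_k\|_{T^p}.
\]
In \cite{HPR,LRS2} the spaces are defined in this way using a continuous scale parameter. The two reproducing formulas and Lemma \ref{lem:packets} (1) show that the definitions agree.

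From \cite{HPR,LRS2} we use \eqref{eq:sob} and the following facts. One has $\Sw\subseteq\Hps\subseteq\Sw'$, and $\Sw$ is dense for $p<\infty$. The spaces form a complex interpolation scale, and operators with symbols in $S^0_{1,0}$ are bounded on them. For $1\leq p<\infty$ the dual of $\Hps$ is $\HT^{-s,p'}_{FIO}$.

\section{Rough pseudodifferential operators}\label{sec:pseudo}

In this section and the next we assume \eqref{eq:A}. Since $2\beta\geq2\delta-1$ and $s(p)\geq\frac{n-1}2\beta$, it implies that
\begin{equation}\label{eq:numer}
r>n\delta/2,\qquad1-r+n\delta<r,\qquad s_-<r-1 .
\end{equation}
Constants depend on $L$ only through its ellipticity and the $C^r_-$ norms of its coefficients.

\subsection{Symbol calculus}\label{sec:calc}

A \emph{symbol of order $m$} is a sum $q=\sum_{0\leq i<r}q_i$. Here $q_i(x,\xi)$ is positively homogeneous of degree $m-i$ in $\xi$, and each $\partial_\xi^\alpha q_i(\cdot,\xi)$ is bounded in $C^{r-i}_-$ for $|\xi|=1$. With $P_{\leq j}$ acting in $x$, put
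\[
\Op(q):=\sum_{l\geq1}(P_{\leq l-5}q)(x,D)P_l .
\]
For large $k$, a dyadic decomposition of $q$ in $x$ gives
\begin{equation}\label{eq:split}
\Op(q)\tilde P_k=(P_{\leq k/2}q_0)(x,D)\tilde P_k+T_k+\sum_\theta T_{k,\theta},
\end{equation}
where $\theta$ runs over dyadic numbers with $2^{-k/2}\lesssim\theta\leq1$. At scale $k$, the operator $T_k$ has size $2^{k(m-1)}$ and spread $2^{k/2}$. The operator $T_{k,\theta}$ has size $2^{km}(\theta2^k)^{-r}$ and spread $\theta2^k$.

Let $\Rm$ be the class of operators $R$ such that each block $P_kRP_l$ has size $2^{-r\max(k,l)}$ at scale $\min(k,l)$. We call $R$ \emph{banded} if its blocks vanish for $|k-l|>C$. The class $\Rm$ is stable under composition on either side with a product of total order zero of operators $\Op(q)$ and powers of $\JD$. Banded elements of $\Rm$ may also be conjugated by such products of any order.

Let $g$ be the symmetric part of $(a_{ij})$, and put $b(x,\xi):=(g(x)\xi\cdot\xi)^{1/2}$.

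\begin{lemma}\label{lem:factor}
There exist $B=\Op(\mathbf b)$ of order $1$ with $\mathbf b_0=b$, and $Q=\Op(\mathbf q)$ of order $-1$, such that $L-B^2\in\JD\Rm\JD$ and such that $BQ-I$ and $QB-I$ are banded elements of $\Rm$.
\end{lemma}

\begin{proof}
For symbols $q,q'$ of orders $m,m'$, set
\[
q\#q':=\sum_{i+i'+|\alpha|<r}\frac1{\alpha!}\partial_\xi^\alpha q_i\,D_x^\alpha q'_{i'},
\]
a symbol of order $m+m'$. We claim that $(\Op(q)\Op(q')-\Op(q\#q'))P_k$ has size $2^{k(m+m'-r)}$ at scale $k$.

Indeed, up to errors of that size we may drop the truncations in $x$. The product of $q_i(x,D)\tilde P_k$ and $q'_{i'}(x,D)P_k$ has a kernel of the form
\[
\int K(x,x-y')K'(y',y'-y)\,dy'.
\]
Expand $K'$ in its first variable around $x$, keeping the terms of order less than $r-i-i'$. These give the terms of $q\#q'$. The Taylor remainder is $O(|x-y'|^{r-i-i'})$, which gains $2^{-k(r-i-i')}$. This proves the claim.

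Let $\mathbf l$ be the symbol of $L$, omitting the term of degree $0$ if $r=2$. Then $L-\Op(\mathbf l)\in\JD\Rm\JD$, because $\|a-P_{\leq j}a\|_\infty\lesssim2^{-jr}$ for each coefficient $a$. Since $b$ is elliptic, the equations $\mathbf b\#\mathbf b=\mathbf l$, $\mathbf q\#\mathbf b=1$ and $\mathbf b\#\mathbf q'=1$ can be solved term by term. With $Q':=\Op(\mathbf q')$ one has $Q-Q'=Q(I-BQ')-(I-QB)Q'$. Hence $Q$ is a right parametrix as well.
\end{proof}

\subsection{Estimates for single blocks}

Let $K(k,l)$ be the continuous function on $[0,\infty)^2$ that is linear on the three cones between the rays through $(0,1)$, $(1,2)$, $(1,1)$ and $(1,0)$, with
\[
K(0,1)=s_1+r,\qquad K(1,2)=s_2+2r,\qquad K(1,1)=n\delta/2,\qquad K(1,0)=0 .
\]
For $1\leq p<2$ it is proportional to $\delta$.

\begin{lemma}\label{lem:blocks}
Let $T_{kl}$ have size $1$ at scale $\min(k,l)$, for $k,l\geq0$.
\begin{enumerate}
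\item Let $k\geq l-C$ and $2^{-l/2}\lesssim\theta\leq1$. If $\theta=1$, or if $T_{kl}$ has spread $\theta2^l$, then $W_kT_{kl}V_l$ has norm $\lesssim(\theta2^{l/2})^{n\delta}$ on $T^p$.
\item In general, $W_kT_{kl}V_l$ has norm $\lesssim2^{K(k,l)}$ on $T^p$.
\item Let $c_{kl}\geq0$ vanish for $k>l$, with $\sup_l\sum_kc_{kl}^{\min(p,1)}\lesssim1$. If $p>1$, assume also that $\sup_k\sum_lc_{kl}\lesssim1$. Then the matrix $(c_{kl}2^{-K(k,l)}W_kT_{kl}V_l)$ is bounded on $T^p$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $p=2$ the statements hold with $\delta=0$ and $K=0$. By Stein interpolation we may therefore assume that $p\leq1$. Let $G$ be an atom for $B(z_0,\rho)$, and put $u:=V_lG_l$. By Lemma \ref{lem:packets} (2),
\[
\|w_\rho^Nu\|_2\lesssim|B(z_0,\rho)|^{-\delta}.
\]

(1) The same bound holds for $T_{kl}u$, since $w_\rho$ varies slowly at scale $2^{-l}$. Moreover, $W_kT_{kl}u$ vanishes unless $|\w-\w_0|\lesssim\max(\theta,\rho)$. Now apply Lemma \ref{lem:packets} (2) and \eqref{eq:region}.

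(2) and (3). By (1) we may assume that $k\leq l$. Put $\mu:=2^k$, $\la:=2^l$ and $\varrho:=\max(\la^{-1/2},\mu^{-1})$. Let $F$ be supported in a plate with center $y_0$, thickness $\la^{-1}$ and width $\la^{-1/2}$. Schur's test gives
\[
\|(1+|y-y_0|/\varrho)^NT_{kl}F\|_2\lesssim(\mu/\la)^{1/2}(\la^{1/2}\varrho)^{-(n-1)/2}\|F\|_2 .
\]
Note that $\mu^{-1}\leq\varrho\leq\mu^{-1/2}$. Hence the binomial argument of Lemma \ref{lem:packets} gives the same bound for $W_kT_{kl}F$, with the weight
\[
1+|\w\cdot(x-y_0)|/\varrho+\mu^{1/2}|x-y_0|.
\]
The set where this weight is bounded has measure $\eqsim\varrho\mu^{-(n-1)/2}$. So \eqref{eq:holder} yields
\[
\|W_kT_{kl}F\|_{T^p}\lesssim\big(\varrho\mu^{-\frac{n-1}2}\big)^\delta(\mu/\la)^{\frac12}(\la^{\frac12}\varrho)^{-\frac{n-1}2}\|F\|_2=2^{K(k,l)}\la^{-n\delta}\|F\|_2 .
\]
The last equality is checked at $\mu=1$, $\mu=\la^{1/2}$ and $\mu=\la$.

Tile $\Rn$ by such plates $\Pi$ with normal $\w_0$, and put $\bar\rho:=\min(\rho,1)$. The set $\{w_\rho\lesssim1\}$ meets $\lesssim\bar\rho\rho^n\la^{(n+1)/2}$ of them. H\"older's inequality therefore gives
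\[
\Big(\sum_\Pi\|u\|_{L^2(\Pi)}^p\Big)^{1/p}\lesssim\la^{n\delta}(\bar\rho^2\la)^{-s(p)}.
\]
Hence $\|W_kT_{kl}u\|_{T^p}\lesssim2^{K(k,l)}(\bar\rho^22^l)^{-s(p)}$. Only $2^l\geq\bar\rho^{-2}$ occurs, so the last factor is summable in $l$. Both statements follow.
\end{proof}

\subsection{Main result for pseudodifferential operators}

\begin{proposition}\label{prop:static}
If $q$ has order $m$, then $\Op(q):\HT^{s+m}\to\HT^s$ for all $s\in\R$. If $s,s+1\in J(r,p)$, then the following hold.
\begin{enumerate}
\item $L:\HT^{s+1}\to\HT^{s-1}$ is bounded.
\item If $s>s_-$, then $\|u\|_{\HT^{s+1}}\lesssim\|Lu\|_{\HT^{s-1}}+\|u\|_{\HT^s}$ for $u\in\Sw$.
\item If $s+1<r$, then each $f\in\Sw$ can be written as $f=Lf'+f''$ with $\|f'\|_{\HT^{s+1}}+\|f''\|_{\HT^s}\lesssim\|f\|_{\HT^{s-1}}$. For smooth coefficients one has $f',f''\in\Sw$.
\end{enumerate}
\end{proposition}

\begin{proof}
The first two terms in \eqref{eq:split} map packets to $2^{km}$ times packets, so Lemma \ref{lem:packets} applies to them. The other terms are handled by Lemma \ref{lem:blocks} (1), since
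\[
\sum_\theta(\theta2^k)^{-r}(\theta2^{k/2})^{n\delta}\lesssim2^{-\veps k}
\]
by \eqref{eq:numer}. This proves the first statement. In the same way, banded elements of $\Rm$ map $\HT^{s-\veps}$ to $\HT^s$ for every $s$.

Next, consider the following two elements of $\Rm$:
\[
R:=\JD^{-1}(L-B^2)\JD^{-1},\qquad E:=\JD^{-1}(LQ^2-I)\JD .
\]
Up to a banded term, $E$ equals $R\JD Q^2\JD$. By Lemma \ref{lem:blocks} (2), the $(k,l)$ block of an element of $\Rm$ has norm $\lesssim2^{e(k,l)}$ on $\HT^s$, where
\[
e(k,l):=(k-l)s-r\max(k,l)+K(k,l).
\]
At the four points used to define $K$, the values of $e$ are
\[
s_1-s,\qquad s_2-s,\qquad\tfrac{n\delta}2-r,\qquad s-r .
\]

\subsubsection*{Interior points} If $s_-<s<r$, then $e(k,l)\leq-3\veps(k+l)$. Hence $R$ and $E$ map $\HT^{s-\veps}$ to $\HT^{s+\veps}$, with $\veps$ locally uniform in $s$.

\subsubsection*{The endpoint $s=r\in\N$} We show that $R:\HT^{r-\veps}\to\HT^r$. The blocks with $k\leq l+C$ still decay as above. The other blocks come from $L$ alone. So it suffices to estimate
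\[
f\mapsto\sum_l\sum_{k>l+C}P_k(a^lP_lf),\qquad a^l:=a-P_{\leq l}a,
\]
for a coefficient $a$. One has $\|\partial^\alpha a^l\|_\infty\lesssim2^{l(|\alpha|-r)}$ for $|\alpha|\leq r$. Therefore
\[
\|w_\rho^N\partial^\alpha(a^lP_lf)\|_2\lesssim\|w_\rho^Nf\|_2\qquad(|\alpha|=r,\ \rho\geq2^{-l/2}).
\]
Now repeat the proof of Lemma \ref{lem:blocks} (1) with $\theta=1$, for all $k>l+C$ at once. It shows that the $l$-th term maps $\HT^0$ to $\HT^r$ with norm $\lesssim2^{ln\delta/2}$. Since $r>n\delta/2$, we can sum over $l$.

\subsubsection*{The endpoint $s=s_-$} We show that $R$ and $E$ are bounded on $\HT^s$, and that $E^2:\HT^s\to\HT^{s+\veps}$. The blocks with $k>l$ decay as above. There are three cases.

If $p\leq1$ and $s_1>s_2$, then $e(k,l)\leq-2\veps k$. By Lemma \ref{lem:blocks} (3), $R$ and $E$ map $\HT^s$ to $\HT^{s+\veps}$.

If $s_2>s_1$, then $e(k,l)\leq-\veps|2k-l|$, and Lemma \ref{lem:blocks} (3) gives boundedness. Write $P_jE^2P_l=\sum_kP_jEP_kEP_l$. The terms with $k\geq\min(j,l)$ add up to an operator of size $2^{-rj-rl}$ at scale $\min(j,l)$. Its norm is $\lesssim2^{e(j,l)-r\min(j,l)}$. Each remaining term has norm $\lesssim2^{-\veps(2j-k)-\veps|2k-l|}$, with $k<j$. Both bounds decay geometrically in $j+l$, so $E^2$ gains derivatives.

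Finally, let $p>1$, $r\in\N$ and $s_1\geq s_2$, that is, $r\geq2s(p)$. By \eqref{eq:sob}, $\HT^s\subseteq W^{-r,p}$ and $W^{\veps,p}\subseteq\HT^{s+\veps}$ for $\veps\geq0$. We claim that $R:W^{-r,p}\to L^p$. For the blocks with $k\geq l-C$ this follows from the Fefferman--Stein maximal inequality. The other blocks come from $L$. Up to Fourier multipliers, they form adjoints of paraproducts
\[
f\mapsto\sum_lP_l(a\,P_{\leq l-C}f).
\]
These map $L^{p'}$ to $W^{r,p'}$ when $\nabla^ra\in\mathrm{BMO}$, by \cite{CM}. This proves the claim, and it follows that $E:\HT^s\to L^p$. Every element of $\Rm$ maps $L^p$ to $W^{1,p}$, which settles this case.

\subsubsection*{Conclusion} Part (1) follows from $L=B^2+\JD R\JD$. For (2), write
\[
u=Q^2Lu-Q^2\JD R\JD u-(Q^2B^2-I)u .
\]
The last two terms are bounded in $\HT^{s+1}$ by a multiple of $\|u\|_{\HT^{s+1-\veps}}$. Splitting into low and high frequencies, this is at most $\eta\|u\|_{\HT^{s+1}}+C_\eta\|u\|_{\HT^s}$ for any $\eta>0$.

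For (3), put $E':=I-LQ^2$, $f':=Q^2\sum_{i<N}(E')^if$ and $f'':=(E')^Nf$. We have shown that $E^N:\HT^s\to\HT^{s+1}$ for large $N$, which gives the bound.
\end{proof}

\section{Wave equations with rough coefficients}\label{sec:wave}

Until Section \ref{sec:cor} we assume that the coefficients are smooth with bounded derivatives. The constants still depend only on the $C^r_-$ norms. Times lie in $[0,1]$.

\subsection{The bicharacteristic flow}

The Hamilton flow of $b$ induces a flow $\Phi_tz=(x_z(t),\w_z(t))$ on $\Omega$. It is given by $\dot x=b_\xi(x,\w)$ and $\dot\w=-H(x,\w)$, where $H(x,\w)$ is the component of $b_x(x,\w)$ orthogonal to $\w$.

Put $\nn(x,\xi):=\xi/b(x,\xi)$ and $\xi_z(t):=\nn(\Phi_tz)$. Then $(x_z,\xi_z)$ solves Hamilton's equations with $b=1$. Let $\Delta(z,z'):=|x-x'|+|\w-\w'|$.

The vector field is Lipschitz. So $\Phi_t$ is bi-Lipschitz for $\Delta$, and its Jacobian is $\eqsim1$. By Euler's identity and Taylor's formula,
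\[
\xi\cdot b_\xi(x',\xi')=b(x',\xi)+O(|\xi-\xi'|^2)=1+b_x(x,\xi)\cdot(x'-x)+O(|x-x'|^2+|\xi-\xi'|^2)
\]
whenever $b(x,\xi)=b(x',\xi')=1$. Therefore
\begin{equation}\label{eq:flow}
\Big|\frac d{dt}\,\xi_z\cdot(x_{z'}-x_z)\Big|\lesssim\Delta(z,z')^2 .
\end{equation}
It follows that $\Phi_t$ is bi-Lipschitz for $d$, and that composition with $\Phi_t$ is an isomorphism of $T^p$. We put
\[
W_k(t)f:=(W_kf)\circ\Phi_t,\qquad V_k(t)G:=V_k(G\circ\Phi_t^{-1}),
\]
so that $\sum_kV_k(t)W_k(t)=I$.

For large $k$, write $g_k:=P_{\leq k/2}g$, $b_k:=(P_{\leq k/2}b)(x,D)\tilde P_k$ and $\nn_k:=(P_{\leq k/2}\nn)(x,D)\tilde P_k$.

\begin{lemma}\label{lem:transport}
Let $\ph:=\ph_{k,\Phi_tz}$ for a large $k$. Uniformly in $t$, each of the following is a family of $k$-packets centered at $\Phi_tz$:
\begin{gather*}
(\partial_t+ib_k)\ph,\qquad(\partial_t+ib_k^*)\ph,\qquad2^{k/2}(\nn_k-\xi_z(t))\ph,\\
\partial_t\ph+\dv(g_k\nn_k\ph),\qquad\partial_t\nn_k\ph+\nabla\ph .
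\end{gather*}
\end{lemma}

\begin{proof}
Let $\la:=2^k$, $(x,\w):=\Phi_tz$ and $\psi:=\psi_{k,\w}$. The conditions on the Fourier supports are clear. Since $b$ is $C^{1,1}$ in $x$, the symbol of $b_k$ at the point $y$ is
\[
b(x,\xi)+(y-x)\cdot b_x(x,\xi)+O(1+\la|y-x|^2),
\]
with corresponding bounds for the derivatives in $\xi$. The error term contributes a packet. The Fourier transform of the rest of $(\partial_t+ib_k)\ph$ is $e^{-ix\cdot\xi}$ times
\[
i(b(x,\xi)-\dot x\cdot\xi)\psi+(\dot\w\cdot\partial_\w\psi-b_x\cdot\partial_\xi\psi)-(\partial_\xi\cdot b_x)\psi .
\]
The factor $b(x,\xi)-\dot x\cdot\xi$ is homogeneous of degree $1$, and it vanishes to second order at $\xi=\w$. Apart from the term in which $\Psi$ is differentiated, the second bracket equals
\[
c_k\Psi(\xi/\la)\,(\nabla\chi)(\la^{1/2}(\hat\xi-\w))\cdot\la^{1/2}(H(x,\w)-H(x,\hat\xi)).
\]
Write $\xi=\la\tau\w+\la^{1/2}\zeta$ with $\zeta\perp\w$. Every term is then $c_k$ times a function that is uniformly smooth and compactly supported in $(\tau,\zeta)$. So we obtain a packet.

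The third family is treated in the same way, since $\nn(y,\xi)-\nn(x,\w)=O(|y-x|+|\hat\xi-\w|)$.

For the others, consider the operators
\[
b_k^*-b_k,\qquad\dv g_k\nn_k-ib_k,\qquad i\nn_kb_k-\nabla
\]
on the frequency support of $\ph$. Their principal symbols vanish, up to smoothing errors that are $O(1)$. A first-order Taylor expansion as in Lemma \ref{lem:factor} shows that they have size $1$ at scale $k$. They have spread $2^{k/2}$, so they map packets to packets.
\end{proof}

\subsection{A flux estimate}

Fix $z_0\in\Omega$ and $\rho>0$, and write $x(t)$, $\w(t)$, $\xi(t)$ for the trajectory of $z_0$. From now on $w_\theta=w_{\theta,t}$ is the weight centered at $\Phi_tz_0$.

\begin{lemma}\label{lem:flux}
Let $k$ be large, let $2^{-k/2}\leq\rho\leq\theta\lesssim1$, and put $M:=\theta/\rho$. Let $I$ be an interval of length at most $1/M$ with left endpoint $t_I$. Let $E\subseteq\Omega$ consist of points $z$ with $\Delta(z,z_0)\lesssim\theta$ and $|\xi_z(t_I)-\xi(t_I)|\gtrsim\theta$. Put $\ww(z):=w_{\theta,t_I}(x_z(t_I))$. Then, for all $N\in\N$,
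\[
\Big\|\ww^N\int_IW_k(t)F(t)\,dt\Big\|_{L^2(E)}\lesssim M^{-1}\|w_\rho^{N+2}F\|_{L^2(I\times\Rn)}.
\]
\end{lemma}

\begin{proof}
For $c$ with compact support in $E$, put $v=v[c]:=\int c(z)\ph_{k,\Phi_tz}\,dz$ and $\|c\|_*:=\|\ww^{-N}c\|_2$. By duality it suffices to show that
\begin{equation}\label{eq:dualflux}
\|w_\rho^{-N-2}v\|_{L^2(I\times\Rn)}\lesssim M^{-1}\|c\|_* .
\end{equation}

Write $O_*$ for any $f$ with $\sup_{t\in I}\|w_\theta^{-N}f(t)\|_2\lesssim\|c\|_*$. By \eqref{eq:flow}, $w_{\theta,t}(x_z(t))\eqsim\ww(z)$ for $t\in I$ and $z\in E$. So, by Lemma \ref{lem:packets} (2), every superposition of packets centered at $\Phi_tz$ with coefficients $c(z)$ is $O_*$.

Put $\vv:=\nn_kv$, $Z=Z[c]:=\vv-\xi(t)v$ and $\zeta(z):=\xi_z(t_I)-\xi(t_I)$. On $I$ one has $\xi_z(t)-\xi(t)=\zeta(z)+O(\rho)$. Hence Lemma \ref{lem:transport} gives
\begin{equation}\label{eq:system}
\partial_tv+\dv(g_k\vv)=O_*,\qquad\partial_t\vv+\nabla v=O_*,\qquad Z=v[\zeta c]+\rho O_* .
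\end{equation}
In particular, $Z=\theta O_*$.

\subsubsection*{The energy identity} Let $e:=|v|^2+g_k\vv\cdot\overline\vv$ and $\mathbf p:=2\Real(\bar vg_k\vv)$. By \eqref{eq:system},
\begin{equation}\label{eq:energy}
\int w_\theta^{-2N}\big(e+\theta^{-2}|Z|^2+|\partial_te+\dv\mathbf p|\big)\,dy\lesssim\|c\|_*^2\qquad(t\in I).
\end{equation}
For a function $f(t,y)$ write $\mathcal Df:=e\,\partial_tf+\mathbf p\cdot\nabla f$. Put $Y:=y-x(t)$ and $\ell:=\xi(t)\cdot Y$. With $\xi=\xi(t)$, and with $b_x$ evaluated at $(x(t),\xi(t))$, we have
\begin{gather*}
\partial_t\ell=-1-b_x\cdot Y,\qquad g_k(y)\xi\cdot\xi=1+2b_x\cdot Y+O(|Y|^2+\rho^2),\\
\xi\cdot\mathbf p=e-g_kZ\cdot\overline Z+(g_k\xi\cdot\xi-1)|v|^2,\\
|e-2|v|^2|+|\mathbf p-2|v|^2\dot x|\lesssim|Z|e^{1/2}+(|Y|+\rho)e .
\end{gather*}
The terms that are linear in $Y$ combine to $(b_x\cdot Y)(2|v|^2-e)$, and we obtain
\begin{gather*}
\mathcal D\ell=-g_kZ\cdot\overline Z+O\big(|Y||Z|e^{1/2}+(|Y|^2+\rho^2)e\big),\\
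|\mathcal DY|\lesssim|Z|e^{1/2}+(|Y|+\rho)e .
\end{gather*}

Now let $\Xi:=\arctan(\ell/\rho^2)\,\Theta$, where
\[
\Theta:=\big(1+\ell^2/(\theta\rho)^2+|Y|^2/\rho^2\big)^{-N-1}\eqsim w_\theta^{-2N-2}.
\]
The last two estimates give
\[
|\mathcal D\Theta|\lesssim\Theta\Big(\frac{|\mathcal D\ell|}{\theta\rho}+\frac{|\mathcal DY|}\rho\Big)\lesssim Mw_\theta^{-2N}(e+\theta^{-2}|Z|^2).
\]
Since $(1+\ell^2/\rho^4)^{-1}\Theta\gtrsim w_\rho^{-2N-4}$, it follows that
\[
\mathcal D\Xi\leq-C^{-1}\rho^{-2}w_\rho^{-2N-4}|Z|^2+CMw_\theta^{-2N}(e+\theta^{-2}|Z|^2).
\]
Integrate over $I\times\Rn$. An integration by parts and \eqref{eq:energy} show that $|\iint\mathcal D\Xi|\lesssim\|c\|_*^2$. Since $M|I|\leq1$, we conclude that
\begin{equation}\label{eq:Z}
\|w_\rho^{-N-2}Z[c]\|_{L^2(I\times\Rn)}\lesssim\rho\|c\|_* .
\end{equation}

\subsubsection*{Conclusion} On $E$ one has $|\zeta|\eqsim\theta$. The last identity in \eqref{eq:system} therefore gives
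\[
v[c]=\sum_{i=1}^nZ_i\big[\zeta_i|\zeta|^{-2}c\big]+M^{-1}O_* .
\]
Together with \eqref{eq:Z} this proves \eqref{eq:dualflux}.
\end{proof}

\subsection{The scattering estimate}

Fix $h\in\Z$ and $0<t_0\leq1$. For $k,l\geq0$ with $k-l=h$, put $m:=\min(k,l)$, and let $\theta$ run over dyadic numbers with $2^{-m/2}\lesssim\theta\leq1$.

Let $T_{k,\theta}$ have size $A_{k,\theta}$ at scale $m$. Terms with $\theta<1$ are allowed only if $|h|\lesssim1$, and they must have spread $\theta2^m$. For $\theta=1$ we also allow composition with complex conjugation. Put
\[
(\mathcal TG)_k(t):=\sum_\theta\int_0^tW_k(\tau)T_{k,\theta}V_l(\tau)G_l(\tau)\,d\tau .
\]

\begin{proposition}\label{prop:scatter}
Suppose that, for all $k$,
\begin{equation}\label{eq:sumcond}
\sum_\theta\big(A_{k,\theta}(\theta2^{m/2})^{2\sigma}\big)^{\min(p,1)}\leq1 .
\end{equation}
Then, for each probability measure $\mu$ on $[0,t_0]$,
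\[
\|\mathcal TG\|_{T^p(L^2(\mu))}\lesssim2^{n\delta\max(0,-h)}\|G\|_{T^p(L^2[0,t_0])}.
\]
\end{proposition}

\begin{proof}
For $p=2$ and $\sigma=\delta=0$ this follows from Minkowski's inequality. For $1\leq p\leq2$, both $\sigma$ and $\delta$ are affine in $1/p$. So we may insert the factors $(\theta2^{m/2})^\varsigma$, $\varsigma\in\mathbb C$, and use Stein interpolation; linear and antilinear terms are treated separately. It thus suffices to consider $p\leq1$. In that case
\[
2\sigma=(n+1)\delta-1>0 .
\]

Let $G$ be an $L^2[0,t_0]$-valued atom. Enlarge the radius of its ball by the factor $2^{\max(0,-h)/2}$, and call the new ball $B=B(z_0,\rho)$. This accounts for the factor $2^{n\delta\max(0,-h)}$. We may now assume that $\|G\|_2\leq|B|^{-\delta}$, and that $2^{-m/2}\leq\rho$ for all terms that occur.

Put $F_{k,\theta}(t):=T_{k,\theta}V_l(t)G_l(t)$. Since $\Phi_tB\subseteq B(\Phi_tz_0,C\rho)$, Lemma \ref{lem:packets} (2) gives
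\begin{equation}\label{eq:source}
\|w_\rho^NF_{k,\theta}(t)\|_2\lesssim A_{k,\theta}\|G_l(t)\|_2 .
\end{equation}
By considering Fourier supports, we see that
\begin{equation}\label{eq:angle}
W_k(t)F_{k,\theta}(t)(z)=0\quad\text{unless}\quad|\w_z(t)-\w(t)|\lesssim\theta+\rho .
\end{equation}

\subsubsection*{Decomposition} Fix a small $c_0>0$, and then a large $C_0$. Let $\vt$ run over the numbers $2^iC_0\rho$, $i\geq0$, and put $M:=\vt/\rho$. Let $E_\vt$ be the set where $\vt/2<\Delta(z,z_0)\leq\vt$; for $i=0$, omit the lower bound.

For $i\geq1$, divide $[0,t_0]$ into $\lesssim M$ intervals $I$ of length at most $1/M$, and put
\[
E_{\vt,I}:=\{z\in E_\vt\mid|x_z(t_I)-x(t_I)|\leq c_0\vt\}.
\]
On $I$, the difference $x_z-x$ changes by $O(\rho)$. So on $I\times E_{\vt,I}$ one has
\begin{equation}\label{eq:transv}
|\w_z(t)-\w(t)|\eqsim|\xi_z(t)-\xi(t)|\eqsim\vt ,
\end{equation}
with constants independent of $c_0$ and $C_0$. In particular, $E_{\vt,I}$ is empty unless $\vt\lesssim1$. We split the integrand of $\mathcal TG$ according to whether or not $(\tau,z)$ lies in one of the sets $I\times E_{\vt,I}$.

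\subsubsection*{The remaining region} Suppose that $z\in E_\vt$ and that $(\tau,z)$ lies in none of these sets. Then $w_\vt(x_z(\tau))\gtrsim M$. Consequently
\[
d(z,z_0)^2\eqsim d(\Phi_\tau z,\Phi_\tau z_0)^2\lesssim\vt\rho\,w_\vt(x_z(\tau))+\vt^2\lesssim\rho^2w_\vt(x_z(\tau))^2 .
\]
Hence $(1+d(z,z_0)/\rho)^N\lesssim M^{-1}w_\vt(x_z(\tau))^{N+1}$.

Apply Lemma \ref{lem:packets} (2) on each $E_\vt$, and use \eqref{eq:source} and $w_\vt\leq w_\rho$. The factor $M^{-1}$ is summable in $\vt$, and $\sum_\theta A_{k,\theta}\lesssim1$. So this part of $\mathcal TG$, multiplied by $(1+d(\cdot,z_0)/\rho)^N$, has $\ell^2(L^2)$ norm $\lesssim\|G\|_2$ at each time. By \eqref{eq:mol}, its quasi-norm in $T^p(L^2(\mu))$ is $\lesssim1$.

\subsubsection*{Transversal crossings} By \eqref{eq:angle} and \eqref{eq:transv}, only $\vt\lesssim\theta$ contributes here. Since $\rho\lesssim C_0^{-1}$, the index $k$ is large.

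Fix $k$, $\theta$, $\vt$ and $I$. Apply Lemma \ref{lem:flux} to $F_{k,\theta}\mathbf 1_{[0,t]}$ for each $t$. Then compose with $\Phi_{t_I}^{-1}$ and use \eqref{eq:region}. It follows that the corresponding term has quasi-norm
\[
\lesssim(M^n|B|)^\delta M^{-1}A_{k,\theta}\|G_l\|_{L^2(I\times\Omega)}.
\]
Sum the $p$-th powers over the $\lesssim M$ intervals, using H\"older's inequality. This contributes a factor $M^\delta$, so the quasi-norm of the sum over $I$ is $\lesssim M^{2\sigma}A_{k,\theta}$. Finally, by \eqref{eq:sumcond},
\[
\sum_{k,\theta}\sum_{\vt\lesssim\theta}\big((\vt/\rho)^{2\sigma}A_{k,\theta}\big)^p\lesssim\sum_{2^{-m/2}\leq\rho}(\rho2^{m/2})^{-2\sigma p}\lesssim1 .\qedhere
\]
\end{proof}

\subsection{Rough second-order equations}

\begin{theorem}\label{thm:suff}
Suppose that \eqref{eq:A} holds, that $0<p<2$ and that $s\in J(r,p)$. Then \eqref{eq:wp} holds for smooth coefficients. The constant depends on $L$ only through its ellipticity and the $C^r_-$ norms of its coefficients.
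\end{theorem}

\begin{proof}
Solutions with Schwartz data remain Schwartz functions, so all quasi-norms below are finite. By iteration and time reversal it suffices to consider $0\leq t\leq t_0$ for a small $t_0$.

\subsubsection*{The range $1-r+n\delta<s<r$} This range is not empty, by \eqref{eq:numer}. For a solution $u$, put
\[
u^\pm:=\tfrac12(u\pm iQ\partial_tu),\qquad v^\pm:=\tfrac12(\partial_tu\mp iBu).
\]
Then $u=u^++u^-$ and $\partial_tu=v^++v^-$, and
\begin{align*}
2(\partial_t\pm iB)u^\pm&=(I-BQ)\partial_tu\mp i(QL-B)u,\\
2(\partial_t\pm iB)v^\pm&=(B^2-L)u .
\end{align*}
By Lemma \ref{lem:factor}, the three operators on the right lie in $\Rm$, $\Rm\JD$ and $\JD\Rm\JD$, respectively.

Replace $u^-$ and $v^-$ by their complex conjugates, which have the same quasi-norms. In all four equations the left side is then of the form $\partial_t+i\Op(q)$ with $q_0=b$. Let $G_k(t)$ be the vector with components
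\[
2^{ks}W_k(t)u^+,\quad2^{ks}W_k(t)\overline{u^-},\quad2^{k(s-1)}W_k(t)v^+,\quad2^{k(s-1)}W_k(t)\overline{v^-}.
\]
By Proposition \ref{prop:static}, $\|G(t)\|_{T^p}\eqsim\|(u(t),\partial_tu(t))\|_{X^s}$.

Differentiate $G_k$ in time, using \eqref{eq:split} and $\sum_lV_l(t)W_l(t)=I$. Then $G(t)-G(0)$ is a sum of three kinds of terms.

(a) The first two terms of \eqref{eq:split} are combined with the time derivative of the packets. By Lemma \ref{lem:transport}, the result pairs the unknown with a family of packets centered at $\Phi_tz$. For small $k$ the same is trivially true of $\Op(q)$ as a whole. We thus obtain the time integral of an operator that is almost diagonal uniformly in time.

(b) The last terms of \eqref{eq:split} give finitely many operators $\mathcal T$, with $|h|\lesssim1$ and $A_{k,\theta}\eqsim2^k(\theta2^k)^{-r}$. Here
\[
A_{k,\theta}(\theta2^{k/2})^{2\sigma}\eqsim2^{k(1+\sigma-r)}\theta^{2\sigma-r}.
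\]
This equals $2^{k(1+\sigma-r)}\leq1$ at $\theta=1$, and $2^{k(1-r/2)}\leq1$ at $\theta=2^{-k/2}$. If $r\neq2\sigma$, the sum in \eqref{eq:sumcond} is geometric. If $r=2\sigma$, then $r>2$ by \eqref{eq:A}, and the factor $2^{k(1-r/2)}$ compensates for the number of terms. So \eqref{eq:sumcond} holds up to a constant.

(c) The right sides of the equations give operators $\mathcal T$ for all $h\in\Z$, with $\theta=1$ and $A_{k,1}=2^{ks-l(s-1)-r\max(k,l)}$. Since $r\geq1+\sigma$,
\[
A_{k,1}2^{m\sigma}2^{n\delta\max(0,-h)}\leq\begin{cases}2^{-h(r-s)}&\text{if }h\geq0,\\2^{-|h|(s-1+r-n\delta)}&\text{if }h<0.\end{cases}
\]
This decays geometrically in $|h|$.

By Lemma \ref{lem:packets} (1) and Proposition \ref{prop:scatter}, we conclude that
\[
\|G\|_{T^p(L^2(\mu))}\lesssim\|G(0)\|_{T^p}+\|G\|_{T^p(L^2[0,t_0])}
\]
for every probability measure $\mu$ on $[0,t_0]$. For $\mu=dt/t_0$, the left side is $t_0^{-1/2}$ times the last term. So that term is $\lesssim\|G(0)\|_{T^p}$ if $t_0$ is small. Taking for $\mu$ a point mass now gives \eqref{eq:wp}.

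\subsubsection*{The full range} The operator $\A(f,f'):=(f',-Lf)$ commutes with $S(t)$. Let $s,s+1\in J(r,p)$. Then $\A:X^{s+1}\to X^s$, by Proposition \ref{prop:static} (1).

If $s>s_-$, then \eqref{eq:wp} at level $s$ implies \eqref{eq:wp} at level $s+1$. Indeed, by Proposition \ref{prop:static} (2),
\[
\|S(t)U\|_{X^{s+1}}\lesssim\|S(t)\A U\|_{X^s}+\|S(t)U\|_{X^s}.
\]
If $s+1<r$, then \eqref{eq:wp} at level $s+1$ implies \eqref{eq:wp} at level $s$. Indeed, by Proposition \ref{prop:static} (3), one has $U=\A U'+U''$ with $\|U'\|_{X^{s+1}}+\|U''\|_{X^{s+1}}\lesssim\|U\|_{X^s}$.

Start from an $s_0<r$ close to $r$. By \eqref{eq:numer} we can pass to $s_0-1$, and by interpolation to $[s_0-1,s_0]$. This covers $[r-1,r)$. Steps of length one in both directions now cover all of $J(r,p)$.
\end{proof}

\subsection{Corollaries}\label{sec:cor}

\begin{proof}[Proof that \textup{(3)} implies \textup{(1)} in Theorem \ref{thm:main}]
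Let $p<2$, and mollify the coefficients. The solutions of the mollified equations are bounded in the energy space. By uniqueness, they converge in $\Sw'$ to the solution of the given equation at each time. Their wave packet transforms therefore converge pointwise. Theorem \ref{thm:suff} and Fatou's lemma yield \eqref{eq:wp}.

Let $p>2$. If $u$ solves the equation for $L$ and $v$ solves that for $L^*$, then $\lb\partial_tu,v\rb-\lb u,\partial_tv\rb$ is constant in time. This pairing identifies $X^{s,p}$ with the dual of $X^{1-s,p'}$. So \eqref{eq:wp} follows from the estimate for $L^*$ on $X^{1-s,p'}$.
\end{proof}

\begin{corollary}\label{cor:cauchy}
Let $1\leq p<\infty$ with $p\neq2$. Suppose that \eqref{eq:A} holds and that $s-1,s\in J(r,p)$. Then, for all $U\in X^s$ and $F\in L^1_{\mathrm{loc}}(\R;\HT^{s-1})$, there exists a unique
\[
u\in C(\R;\HT^s)\cap C^1(\R;\HT^{s-1})\cap W^{2,1}_{\mathrm{loc}}(\R;\HT^{s-2})
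\]
with $\partial_t^2u+Lu=F$ and $(u(0),\partial_tu(0))=U$.
\end{corollary}

\begin{proof}
By Proposition \ref{prop:static}, and by duality if $p>2$, one has $\A:X^s\to X^{s-1}$. The operators $S(t)$ extend to $X^s$ and $X^{s-1}$ by density. For $U\in C^\infty_c\times C^\infty_c$, the pair $S(t)U$ has compact support, and its mollifications converge both in these spaces and in the energy space. Hence the extensions form groups, and
\[
S(t)U-U=\int_0^t\A S(\tau)U\,d\tau .
\]
The orbits are continuous in $\Sw'$, so they are strongly measurable by Pettis' theorem. A strongly measurable group is strongly continuous. Thus the generator on $X^{s-1}$ extends $\A|_{X^s}$.

Duhamel's formula now provides a solution. For uniqueness, differentiate $S(t-\tau)(u(\tau),\partial_tu(\tau))$ with respect to $\tau$ in $X^{s-1}$.
\end{proof}

\section{Necessity of the conditions}\label{sec:nec}

In this section we assume statement (2) of Theorem \ref{thm:main}, and we derive (3). If (2) holds for some $r$, then it holds for all larger $r$. So we may assume that $r>1$. Write $L_a:=-\dv((1+a)\nabla)$.

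\subsection{Linearization}

We first note that \eqref{eq:wp} with $t_0=1$ holds \emph{uniformly} over all real $a$ with bounded derivatives of all orders and $\|a\|_{C^r_-}\leq\frac12$.

Indeed, otherwise there exist such $a_j$, times $|t_j|\leq1$ and data $U_j\in C^\infty_c\times C^\infty_c$ for which the ratio in \eqref{eq:wp} exceeds $j$. By finite speed of propagation, the $j$-th solution depends only on the restriction of $a_j$ to some ball. Cut off each $a_j$ outside a larger ball, translate these pieces far apart, and add them. The sum lies in $C^r_-$ and contradicts (2).

Each $L_a$ is self-adjoint. So, by the duality argument in Section \ref{sec:cor}, we may assume that $p<2$. Two of the entries of $S(t)$ equal $\cos(t\sqrt{L_a})$. These operators are therefore uniformly bounded on $\HT^{s'}$, for $s'\in\{s-1,s\}$ and $|t|\leq1$.

For a finite sum $a=\sum_\ka\wh a(\ka)e^{i\ka\cdot x}$ and $f\in\Sw$, put $u_0:=\cos(t|D|)f$. Let $u_{i+1}$ solve
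\[
\partial_t^2u_{i+1}-\dv\nabla u_{i+1}=\dv(a\nabla u_i)
\]
with zero data. Then
\begin{equation}\label{eq:born}
\begin{gathered}
\wh{u_1}(t,\xi)=\sum_\ka\wh a(\ka)\,m_t(\xi,\xi-\ka)\wh f(\xi-\ka),\\
m_t(\xi,\eta):=\xi\cdot\eta\,\frac{\cos(t|\xi|)-\cos(t|\eta|)}{|\xi|^2-|\eta|^2}.
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:lin}
Let $\veps,A>0$, and fix an integer $N_0>n\delta$. There exists a $C$ such that the following holds for large $\la$. Suppose that $a$ and $f$ have frequencies at most $4\la$, and that
\[
\|a\|_{C^r_-}\leq1,\qquad\|a\|_\infty\leq\la^{-1-\veps},\qquad\|f\|_{\HT^{s'}}\leq1,\qquad\|\lb x\rb^{N_0}f\|_2\leq\la^A .
\]
Then $\|u_1(t)\|_{\HT^{s'}}\leq C$ for $|t|\leq1$.
\end{lemma}

\begin{proof}
By linearity we may assume that $a$ is real. The function $u_i$ has frequencies $\lesssim_i\la$. So the energy inequality with the weight $\lb x\rb^{N_0}$ gives
\[
\|\lb x\rb^{N_0}(u_i,\nabla u_i)\|_2\lesssim_i\la^{A+1-i\veps}.
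\]
For $0\leq\tau\leq\frac12$, the difference
\[
\varrho_\tau:=\cos(t\sqrt{L_{\tau a}})f-\sum_{i\leq N}\tau^iu_i
\]
solves the equation for $L_{\tau a}$ with zero data and source $\tau^{N+1}\dv(a\nabla u_N)$. Hence $\|\lb x\rb^{N_0}\varrho_\tau\|_2\lesssim_N\la^{A+1-N\veps}$.

Let $P$ be a smooth cutoff to frequencies $\lesssim\la$ with $Pu_1=u_1$. By \eqref{eq:mol}, one has $\|P\varrho_\tau\|_{\HT^{s'}}\lesssim1$ once $N$ is large enough. So the polynomial $\sum_{i\leq N}\tau^iPu_i$ is bounded in $\HT^{s'}$ for $0\leq\tau\leq\frac12$. Its linear coefficient is a fixed linear combination of $N+1$ of its values.
\end{proof}

We apply the lemma after normalizing $a$ and $f$. The condition involving $A$ will be evident in each example. Whenever a number $j_0$ of scales is used, it is fixed before letting $\la\to\infty$.

\subsection{Three estimates}

Let $\wh f$ be a bump function adapted to a box $\Bx$ centered at $\la e_1$, of length at most $\la/2$ in the direction $e_1$ and of width $\lesssim\la^{1/2}$. Then $W_kf$ vanishes unless $2^k\eqsim\la$ and $|\w-e_1|\lesssim\la^{-1/2}$. It is bounded by $\la^{(n-1)/4}|\Bx|$ and decays rapidly off the dual box. Hence
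\begin{equation}\label{eq:upper}
\|f\|_{\HT^{s'}}\lesssim\la^{s'-s(p)}|\Bx|^{1-1/p}.
\end{equation}
Lower bounds will come from \eqref{eq:levels} and the next lemma.

\begin{lemma}\label{lem:lower}
Let $\la=2^k$ with $k\geq1$. Let $\nu_1,\dots,\nu_N\in S^{n-1}$ have mutual distances $\gtrsim\la^{-1/2}$, and let $\Sigma$ be the union of the caps of radius $\frac14\la^{-1/2}$ around them. Let $\Bx_i$ be a set of measure at most $V$ on which $\frac34\la\leq|\xi|\leq\frac32\la$ and $\hat\xi$ lies in the $i$-th cap. Suppose that $\|\wh u\|_{L^2(\Bx_i)}\geq\alpha_i$. If $p<1$, suppose also that all $\alpha_i$ equal $\alpha$, and that $\|W_ku\|_{L^2(\Rn\times\Sigma)}^2\lesssim N\alpha^2$. Then
\[
\|W_ku\|_{L^p(\Rn\times\Sigma)}\gtrsim\la^{-s(p)}V^{-\delta}\|(\alpha_i)\|_{\ell^p}.
\]
\end{lemma}

\begin{proof}
For $\w$ in the $i$-th cap, $f:=\psi_{k,\w}(D)u$ satisfies $\|\wh f\|_{L^2(\Bx_i)}\gtrsim\la^{(n-1)/4}\alpha_i$. If $p\geq1$, the Hausdorff--Young inequality gives
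\[
\|f\|_p\gtrsim V^{-\delta}\la^{(n-1)/4}\alpha_i .
\]
Let $p<1$. By Chebyshev's inequality, $\|f\|_2\lesssim\la^{(n-1)/4}\alpha$ for half of the $\w\in\Sigma$. For these $\w$ the same bound follows from
\[
\|\wh f\|_{L^2(\Bx_i)}\leq V^{1/2}\|f\|_1\leq V^{1/2}\|f\|_p^{1/(2\delta)}\|f\|_2^{1-1/(2\delta)}.
\]
Now integrate over $\w$. The caps have bounded overlap, and each has measure $\eqsim\la^{-(n-1)/2}$.
\end{proof}

\begin{lemma}\label{lem:paley}
Let $1\leq p<2$, and let $\Lambda\subseteq\Z^n\setminus\{0\}$ be finite. There exists a trigonometric polynomial $a$, with frequencies between $\frac12\min_\Lambda|\ka|$ and $2\max_\Lambda|\ka|$ in modulus, such that
\[
\|\nabla^2a\|_\infty\lesssim1,\qquad\|\wh a\|_{\ell^p(\Lambda)}\gtrsim\Big(\sum_{\ka\in\Lambda}|\ka|^{-2/\delta}\Big)^\delta .
\]
\end{lemma}

\begin{proof}
Let $c_\ka:=|\ka|^{-1/\delta}$. By Khintchine's inequality, there is a choice of signs for which $F:=\sum_\Lambda\pm c_\ka e^{i\ka\cdot x}$ satisfies $\|F\|_{L^{1/2}(\mathbb T^n)}\gtrsim\|c\|_{\ell^2}$.

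Let $A$ be the supremum of $|\lb\dv\nabla a,F\rb|$ over trigonometric polynomials $a$ with $\|\nabla^2a\|_\infty\leq1$. By the Hahn--Banach theorem,
\[
\dv\nabla F=\sum_{i,j}\partial_i\partial_j\mu_{ij}
\]
for measures $\mu_{ij}$ of mass $\lesssim A$. After convolution with a de la Vall\'ee Poussin kernel, the $\mu_{ij}$ are trigonometric polynomials. Thus $F$ is a sum of second-order Riesz transforms of functions with $L^1$ norm $\lesssim A$. The weak type $(1,1)$ inequality gives $\|F\|_{L^{1/2}}\lesssim A$.

So there is an $a$ with $\|\nabla^2a\|_\infty\leq1$ and $\sum_\Lambda c_\ka|\ka|^2|\wh a(\ka)|\gtrsim\|c\|_{\ell^2}$. Apply H\"older's inequality, and remove the unwanted frequencies with a smooth cutoff.
\end{proof}

Below, $\la$ is a large power of $4$ unless stated otherwise, and $x=(x_1,x')$. For $\theta\leq1$ with $M:=\theta\la^{1/2}$ large, let $N_1\eqsim M$ be a power of $2$ with $N_1\leq M/(100n)$. Put $N:=N_1^{n-1}$. Products of Rudin--Shapiro polynomials provide signs such that
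\[
\Gamma_\theta(x'):=N^{-1/2}\sum_{\ka'\in\la^{1/2}\{0,\dots,N_1-1\}^{n-1}}\pm e^{i\ka'\cdot x'}
\]
is bounded uniformly in $\la$ and $\theta$.

\subsection{The condition on $r$}

Take $t=1$ and $s'=s$. For $|\xi|\eqsim|\eta|\eqsim\la$ with $\xi\cdot\eta\eqsim\la^2$,
\begin{equation}\label{eq:res}
|m_1(\xi,\eta)|\eqsim\la\,\Big|\sin\frac{|\xi|+|\eta|}2\Big|\,\frac{|\sin\frac12(|\xi|-|\eta|)|}{||\xi|-|\eta||}.
\end{equation}
On each of the sets $\Bx_\ka$ below, the first sine has mean square $\gtrsim1$. We claim that
\begin{equation}\label{eq:neccond}
\la(\theta\la)^{-r}M^{2\sigma}\lesssim1
\end{equation}
if $\theta$ is small, $M=\theta\la^{1/2}$ is large and $(\theta\la)^{-r}\leq\la^{-1-2\veps}$. We also claim that $(r,\sigma)\neq(2,1)$.

\subsubsection*{The case $p\geq1$} Let $\wh f$ be supported in $B(\la e_1,\frac14)$ and equal to $1$ on $B(\la e_1,\frac18)$. Given $\theta<\theta'\leq\frac1{10}$, let $\Lambda$ consist of the points $\ka=(\ka_1,\ka')$ such that
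\[
\ka'\in\la^{1/2}\Z^{n-1},\qquad\theta\la\leq|\ka'|\leq\theta'\la,
\]
and such that $\ka_1$ is an integer nearest to $(\la^2-|\ka'|^2)^{1/2}-\la$. Let $a$ be as in Lemma \ref{lem:paley}.

The terms of \eqref{eq:born} have disjoint supports. On $\Bx_\ka:=B(\la e_1+\ka,\frac18)$ one has $||\xi|-|\xi-\ka||\leq1$. So \eqref{eq:res} gives $\|\wh{u_1}\|_{L^2(\Bx_\ka)}\gtrsim\la|\wh a(\ka)|$. By \eqref{eq:upper} and Lemma \ref{lem:lower},
\[
\frac{\|u_1\|_{\HT^s}}{\|f\|_{\HT^s}}\gtrsim\la\Big(\sum_{\ka\in\Lambda}|\ka|^{-2/\delta}\Big)^\delta .
\]
For $\theta'=2\theta$, the right side is $\eqsim\la(\theta\la)^{-2}M^{2\sigma}$. Moreover, $(\theta\la)^{2-r}a$ is bounded in $C^r_-$. So Lemma \ref{lem:lin} yields \eqref{eq:neccond}.

If $(r,\sigma)=(2,1)$, then $2/\delta=n-1$. Take $\theta'=\frac1{10}$ and $\theta=2^{-j_0}\theta'$. The right side is then $\eqsim j_0^\delta$, which contradicts Lemma \ref{lem:lin} for large $j_0$.

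\subsubsection*{The case $p<1$} Let $\wh f$ be a bump function on $\{|\eta_1-\la|\leq\la/4,\ |\eta'|\leq\frac14\}$ that equals $1$ on the concentric box of half the size. Put
\[
a_\theta:=(\theta\la)^{-r}e^{i(\theta\la x_2-\theta^2\la x_1/2)}\,\Gamma_\theta(x').
\]
This function is bounded in $C^r_-$. Its frequencies $\ka$ have distinct $\ka'$, so the terms of \eqref{eq:born} have disjoint supports.

Let $\tau_\ka:=|\ka|^2/(\theta^2\la)\in[\la,1.1\la]$. For $\xi=\eta+\ka$,
\[
|\xi|^2-|\eta|^2=\theta^2\la(\tau_\ka-\eta_1)+2\eta'\cdot\ka' .
\]
By \eqref{eq:res}, $|m_1|\lesssim\la(1+\theta^2|\eta_1-\tau_\ka|)^{-1}$. Hence $\|u_1\|_2^2\lesssim N\alpha^2$, where
\[
\alpha:=\la\theta^{-1}(\theta\la)^{-r}N^{-1/2}.
\]
On the other hand, $\|\wh{u_1}\|_{L^2(\Bx_\ka)}\gtrsim\alpha$ for
\[
\Bx_\ka:=\ka+\{|\eta_1-\tau_\ka|\leq\theta^{-2},\ |\eta'|\leq\tfrac18\}.
\]

These sets have angular diameter $\lesssim\la^{-1/2}/M$. The direction of the center of $\Bx_\ka$ has last $n-1$ components $\ka'/\tau_\ka=\theta^2\la\ka'/|\ka|^2$. So the directions have mutual distances $\gtrsim\la^{-1/2}$, and they lie at distance $\eqsim\theta$ from $e_1$. Lemma \ref{lem:lower} with $V\eqsim\theta^{-2}$, combined with \eqref{eq:upper}, gives
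\[
\frac{\|u_1\|_{\HT^s}}{\|f\|_{\HT^s}}\gtrsim\frac{\theta^{2\delta}N^{1/p}\alpha}{\la^{1-1/p}}\eqsim\la(\theta\la)^{-r}M^{2\sigma}.
\]
This proves \eqref{eq:neccond}.

If $(r,\sigma)=(2,1)$, then the right side is $\eqsim1$ for every $\theta$. Let $a$ be the average of the $a_\theta$ over $\theta=100^{-j}$, $1\leq j\leq j_0$. The corresponding sets $\Sigma$ are disjoint, and on each of them only one $a_\theta$ contributes to $W_ku_1$. So the ratio is $\gtrsim j_0^{1/p-1}$, which contradicts Lemma \ref{lem:lin} for large $j_0$.

\subsubsection*{Conclusion} Suppose that $1<r<2$, and take $\theta\la=\la^{(1+2\veps)/r}$. The left side of \eqref{eq:neccond} is then at least $\la^{-2\veps+2\sigma(1/r-1/2)}$, which is unbounded for small $\veps$. Hence $r\geq2$. Taking for $\theta$ a small constant gives $r\geq1+\sigma$. This proves \eqref{eq:A}.

\subsection{The condition on $s$}

\subsubsection*{The right endpoint} Take $t=1$ and $s'=s$. Let $\wh f$ be a fixed bump function on $B(e_1,\frac14)$, and put $a_\la:=\la^{-r}e^{i\la x_1}\Gamma_1(x')$. For each frequency $\ka$ of $a_\la$,
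\[
|m_1(\eta+\ka,\eta)|\eqsim\la^{-1}\big|\cos(|\ka|+\hat\ka\cdot\eta+O(\la^{-1}))-\cos|\eta|\big|.
\]
Since $n\geq2$, the function $\cos|\eta|$ is not a plane wave on any ball. By compactness, the last factor has mean square $\gtrsim1$ on $B(e_1,\frac18)$.

Apply Lemma \ref{lem:lower} with $V\eqsim1$, $N\eqsim\la^{(n-1)/2}$ and $\alpha\eqsim\la^{-1-r}N^{-1/2}$. It gives $\|W_ku_1\|_{L^p}\gtrsim\la^{-1-r}$ for $2^k=\la$. Hence $s\leq r+1$.

If $r\notin\N$, then $\sum_{j<j_0}a_{4^{-j}\la}$ is bounded in $C^r_-$ uniformly in $j_0$. For this coefficient, \eqref{eq:levels} gives $\|u_1\|_{\HT^{r+1}}\gtrsim j_0^{1/2}$. So $s=r+1$ is impossible.

\subsubsection*{The left endpoint} Take $t=\pi/\la$, $s'=s-1$ and $a:=\la^{-r}e^{-i\la x_1}$. Let $2\leq\mu=2^k\leq\la^{1/2}$. For $|\xi|\eqsim\mu$,
\begin{equation}\label{eq:highlow}
m_t(\xi,\xi+\la e_1)=-2\xi_1/\la+o(\mu/\la)\qquad(\la\to\infty).
\end{equation}
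Let $\wh f$ be a bump function that equals $1$ on $B(\la e_1,2\mu)$. If $p>1$, adapt it to a cube of side $\eqsim\mu$. If $p\leq1$, adapt it to a box of length $\la/2$ and width $\eqsim\la^{1/2}$.

Divide $\{\frac34\mu\leq|\xi|\leq\frac32\mu,\ \xi_1\geq\frac12|\xi|\}$ into $N\eqsim\mu^{(n-1)/2}$ sectors, of measure $V\eqsim\mu^{(n+1)/2}$. Lemma \ref{lem:lower} applies with $\alpha\eqsim\mu\la^{-1-r}V^{1/2}$. Together with \eqref{eq:upper} it yields
\[
\frac{\mu^{s-1}\|W_ku_1\|_{L^p}}{\|f\|_{\HT^{s-1}}}\gtrsim\la^{s_1-s}\mu^{s+s(p)-n\beta}.
\]
The choice $\mu=2$ gives $s\geq s_1$. For $\mu=\la^{1/2}$ the right side is $\la^{(s_2-s)/2}$, so $s\geq s_2$.

It remains to exclude two endpoint cases. First let $p\leq1$ and $s=s_1=s_2$. Then $f$ does not depend on $\mu$, and the right side equals $1$ for each $\mu$. By \eqref{eq:levels}, $\|u_1\|_{\HT^{s-1}}\gtrsim(\log\la)^{1/2}\|f\|_{\HT^{s-1}}$, a contradiction.

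Finally, let $p>1$, $r\notin\N$ and $s=s_1$. Put $\la_j:=3^j\la$, keep $t=\pi/\la$, and set
\[
a:=\sum_{j<j_0}\la_j^{-r}e^{-i\la_jx_1},\qquad f:=\sum_{j<j_0}\la_j^{r+1}e^{i\la_jx_1}f_0 .
\]
Here $\wh{f_0}$ is a fixed bump function that equals $1$ on $B(0,4)$. The function $a$ is bounded in $C^r_-$ uniformly in $j_0$. By \eqref{eq:upper} and \eqref{eq:levels}, $\|f\|_{\HT^{s-1}}\lesssim j_0^{1/p}$.

Each $t\la_j$ is an odd multiple of $\pi$, so \eqref{eq:highlow} holds with $\la_j$ in place of $\la$. Hence $\wh{u_1}(\xi)=-2j_0\xi_1+o(1)$ for $1\leq|\xi|\leq4$, and $\|u_1\|_{\HT^{s-1}}\gtrsim j_0$. For large $j_0$ this contradicts Lemma \ref{lem:lin}, applied at frequency $\la_{j_0}$.

Thus $s\in J(r,p)$, and the proof of Theorem \ref{thm:main} is complete.

\end{document}
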